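# The kernel of every Pólya ensemble is a sine kernel at most energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg expressed the correlation kernel of a general Pólya ensemble as a transform of its weight. We evaluate this kernel on the scale of the eigenvalue spacing, uniformly over all admissible weights. In the Hermitian class it equals a sine kernel up to $O(n^\varepsilon)$, against a natural size of $n$, outside a set of energies of measure $O(1/\log n)$. We also obtain power-saving errors for the other three matrix classes and for shifted Hermitian ensembles. Bulk universality in total variation follows.

## 1. Introduction

### Setting

A *polynomial ensemble* is a probability density on $\mathbb R^n$ proportional to $\Delta(\lambda)\det[w_j(\lambda_k)]$, where $\Delta$ is the Vandermonde determinant. It is determinantal. Its kernel $K(x,y)$ is a polynomial of degree $<n$ in $x$ and lies in $\operatorname{span}(w_j)$ as a function of $y$.

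The *Pólya ensemble* with weight $\omega$ has $w_j=(\mathcal D^\dagger)^{j-1}\omega$. There are two cases.

* **Hermitian.** The $\lambda_k$ are the eigenvalues of a unitarily invariant Hermitian matrix, and $\mathcal D^\dagger=-\partial$.
* **Chiral.** The $\lambda_k>0$ are the squared singular values of an invariant complex rectangular, Hermitian antisymmetric or Hermitian anti-self-dual matrix. Here $\nu\in\mathbb N_0\cup\{\pm\frac12\}$, and $\mathcal D^\dagger=y\partial^2+(1-\nu)\partial$ is the formal adjoint of $\mathcal D=x\partial^2+(\nu+1)\partial$.

We assume only the conditions in the definition [K, Def. II.1]. Thus $w_1,\dots,w_n$ have finite moments up to order $n-1$, and the boundary conditions at $0$ permit integration by parts. We normalise $\int\omega=1$. The weight may depend arbitrarily on $n$.

### Previous results

Pólya ensembles on these spaces were introduced in [KR, FKK]. Kieburg [K] found their kernels, also after adding a fixed matrix or a polynomial ensemble, and left the large-$n$ analysis open. Claeys and Zhang [CZ] recently extended his contour formula to a larger class and derived deformed Bessel and Muttalib–Borodin type limits. Hard edge limits for multiplicative Pólya ensembles appear in [K2, FL].

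Bulk universality is known for particular weights, for example for deformed Gaussian and Laguerre ensembles [J, S]. It is also known for corners of proportionally larger invariant matrices [Me], but a Pólya weight need not be admissible beyond dimension $n$. Che and Landon [CL] proved weak convergence of correlation functions at fixed bulk energies for $A+UBU^*$. They assume bounded, convergent spectra, one of them rigid with a continuous limiting density. Their result does not treat a single unshifted ensemble. I know of no bulk result for a general Pólya weight.

### New results

For a random Hermitian matrix $X$, let $V(X)$ be the variance of $1/(i-\lambda)$ when $\lambda$ follows the mean spectral measure of $X$. This variance vanishes only for a point mass. Put $N=n^{1/100}$.

**Theorem 1.** Let $n\ge2$, let $I$ be a closed interval of length $1$, and let $Y$ be one of the following.

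* **(a)** Any Hermitian Pólya ensemble. Put $\kappa=0$.
* **(b)** Any chiral Pólya ensemble, with $I\subset(0,\infty)$. Put $\kappa=2/3$.
* **(c)** $X+A$, where $X$ is a Hermitian Pólya ensemble with $V(X)\ge1/N$, $A$ is a fixed Hermitian matrix with $\|A\|\le N$, and $I\subset[-N,N]$. Put $\kappa=99/100$.

Let $K$ be the kernel of $Y$, and define real $a(E),\rho(E)$ by
$$\gamma(E)=\mathbb E\sum_k\frac1{E+i/n-\lambda_k}=a(E)-i\pi\rho(E).$$
For all $\varepsilon,M>0$ there is a set $\mathcal E\subset I$ with $|\mathcal E|\le C/\log n$ such that
$$\left|K(E+d,E)-e^{a(E)d}\,\frac{\sin(\pi\rho(E)d)}{\pi d}\right|\le Cn^{\kappa+\varepsilon}$$
for all $E\in I\setminus\mathcal E$ and all real $|d|\le M/n$. The constant $C$ depends only on $\varepsilon$ and $M$, and in (b) also on $I$ and $\nu$. It does not depend on $\omega$ or $A$.

The factor $e^{ad}$ cancels from determinants when $a$ is constant. The Pólya classes are invariant under dilation, so the scale $1/n$ is a choice of units.

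**Corollary 2.** Let $Y_n$ be a sequence as in (a), (b) or (c), with $I$ and $\nu$ fixed, and put $\varrho_n=\rho/n$. Fix $r>0$. On $[-r,r]$, the total variation distance between the process $\{n(\lambda_k-E)\}$ and the sine process of intensity $\varrho_n(E)$ tends to $0$ in Lebesgue measure in $E\in I$. Moreover:

1. In (a) and (b), if the mean spectral measures converge vaguely to $\mu$, then $\varrho_n\to d\mu_{\rm ac}/dx$ in measure.
2. In (c), $A_n$ may instead be an independent polynomial ensemble with $\mathbb P(\|A_n\|\le N)\to1$. The intensity is then $-\frac1{\pi n}\operatorname{Im}\mathbb E\operatorname{tr}(E+in^{-1/4}-Y_n)^{-1}$.

Some exceptional set is necessary in Theorem 1, since the Laguerre density can be unbounded at its hard edge. I do not prove universality at a prescribed energy, and I do not treat shifts in the chiral classes.

The proof uses no steepest descent. Its main new ingredient is Proposition 5(iv), which holds for every polynomial ensemble. It compares the zeros of the average characteristic polynomial with the mean density on all scales. Hardy [Ha] made a global comparison under assumptions on recurrence coefficients. Universality "in measure" and the use of normal families follow Lubinsky's work on orthogonal polynomials [L].

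## 2. General polynomial ensembles

Let $\mathbb H$ be the upper half-plane and write $z=E+i\eta$. Let $\mathcal C$ be the class of Cauchy transforms $\int d\mu(t)/(z-t)$ of probability measures. Equivalently, $f\in\mathcal C$ if $f$ maps $\mathbb H$ holomorphically into $-\mathbb H$ and $i\eta f(i\eta)\to1$ as $\eta\to\infty$. For such $f$,
$$|f|\le\frac1\eta,\qquad |f'|\le\frac{|\operatorname{Im}f|}{\eta},\qquad \int|\operatorname{Im}f(E+i\eta)|\,dE=\pi, \tag{1}$$
and $\eta|\operatorname{Im}f(E+i\eta)|$ increases with $\eta$.

Call an $m$-dimensional real function space $W$ *positive* if its elements have moments up to order $m-1$ and some basis defines a polynomial ensemble. Its kernel $K$ reproduces polynomials of degree $<m$, and $\int w(x)K(x,t)\,dx=w(t)$ for $w\in W$.

Let $q\in W$ satisfy $\int t^kq=\delta_{k,m-1}$ for $k<m$. Define
$$\widehat K(x,y)=\int\frac{K(x,t)}{y-t}dt,\qquad g(y)=\int\frac{K(t,t)}{y-t}dt,\qquad Q(y)=\int\frac{q(t)}{y-t}dt,$$
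$$R(x,y)=1+(x-y)\widehat K(x,y).$$
If moments of order $m$ exist, let $P$ be the monic polynomial of degree $m$ orthogonal to $W$. Statements about $P$ presuppose these moments.

We have $g/m\in\mathcal C$, and $y^mQ(y)\to1$ along vertical lines. The operator $D_yp=(p(t)-p(y))/(t-y)$ is nilpotent on polynomials of degree $<m$. Hence
$$\widehat K(y,y)-g(y)=\operatorname{tr}D_y=0 .$$

The next lemma is classical for weak Chebyshev spaces [JK].

**Lemma 3.** Let $W$ be positive.

1. For each $w\in W$ there is a real-rooted polynomial $\sigma\ne0$ of degree $<m$ with $\sigma w\ge0$ a.e.
2. For $t_1<\dots<t_k$ with $k<m$, there is $w\in W\setminus\{0\}$ with $w(t)\prod(t-t_i)\ge0$ a.e.

*Proof.* Convolve $W$ with a Gaussian of variance $\epsilon$. Andréief's identity and the strict total positivity of the Gaussian kernel give $\det[w_j^\epsilon(t_k)]>0$ for $t_1<\dots<t_m$. So a nonzero element of the smoothed space has at most $m-1$ zeros.

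The same determinant, as a function of one argument, changes sign exactly at the other $m-1$ arguments. For part 2, place the unused arguments beyond $1/\epsilon$. Both claims follow by normalising coefficient vectors and letting $\epsilon\to0$ along a subsequence. ∎

**Lemma 4.** Let $W$ be positive.

1. A nonzero real rational function without real poles that is orthogonal to $W$ has at least $m$ real zeros.
2. Let $w\in W$, $x\in\mathbb H$ and $c\in\mathbb C$. Suppose the functional $\ell(f)=\int fw+cf(x)+\bar cf(\bar x)$ is nonzero and annihilates polynomials of degree $\le k$, where $k<m$. If $\Phi(y)=\ell\big((y-\cdot)^{-1}\big)$ has $r$ distinct zeros in $\mathbb H$, then $2r\le m-k$. If $c=0$, then $2r\le m-k-2$.

*Proof.* Part 1 follows from Lemma 3(2), applied at the sign changes of the function.

For part 2, let $y_i$ be the zeros and put $\Pi(t)=\prod(t-y_i)(t-\bar y_i)$. By partial fractions, $\ell(p/\Pi)=0$ whenever $\deg p\le k+2r$. Take $\sigma$ from Lemma 3(1). If the stated bound fails, we may choose $p=\sigma$ when $c=0$, and $p=\sigma\cdot(t-x)(t-\bar x)$ when $c\neq0$. Either choice forces $w=0$. Then either $\ell=0$, or $r\ge1$ and $\Phi=c/(y-x)+\bar c/(y-\bar x)$. The latter function has no nonreal zeros, so both alternatives are impossible. ∎

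**Proposition 5.** Let $W$ be positive of dimension $m$.

(i) $P$ is real-rooted. Also $Q=S/\sigma$, with $S\in\mathcal C$ and $\sigma$ real-rooted of degree $<m$.

(ii) If $W_+\supset W$ is positive of dimension $m+1$, then
$$Q_+/Q\in\mathcal C,\qquad P/P_+\in\mathcal C,\qquad \widehat K_+(x,y)-\widehat K(x,y)=P(x)Q_+(y).$$

(iii) For $y\in\mathbb H$, the polynomial $R(\cdot,y)$ has no zeros in $\mathbb H$. Moreover,
$$\big|R(x,y)e^{-(x-y)g(y)}-1\big|\le \exp\Big(\frac{3|x-y|^2|g(y)|}{\operatorname{Im}y}\Big)-1,\qquad |\partial_x^2R(y,y)-g(y)^2|\le\frac{|g(y)|}{\operatorname{Im}y}.$$

(iv) With an absolute constant $C$,
$$\Big|\frac{P'}{P}(z)-g(z)\Big|\le\frac C\eta,\qquad \Big|\frac{Q'}{Q}(z)+g(z)\Big|\le\frac C\eta .$$

(v) $\operatorname{Var}\sum_k(z-\lambda_k)^{-1}\le1/(4\eta^2)$.

*Proof.* (i) Apply Lemma 4(1) to $P$. Choose $\sigma$ with $\sigma q\ge0$ and $\int\sigma q=1$. Since $q$ annihilates $D_y\sigma$, we have $\sigma(y)Q(y)=\int\sigma(t)q(t)\,dt/(y-t)$.

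(ii) Let $c$ be real. By Lemma 4(2) in $W_+$, with $k=m-2$, the function $Q_+-cQ$ has no zeros in $\mathbb H$. The real polynomial $P_+-cP$ has degree $m+1$ and at least $m$ real zeros, so it has none either. Both ratios therefore omit all real values. They behave like $1/z$ at $i\infty$, so they belong to $\mathcal C$. Finally, $K+P\otimes q_+$ reproduces polynomials of degree $\le m$, so it equals $K_+$.

(iii) Put
$$L(x,y)=\frac{R(x,y)}{y-x}=\frac1{y-x}-\widehat K(x,y).$$
For $x\in\mathbb H$ and complex $c\ne0$, Lemma 4(2) with $k=m-1$ shows that $cL(x,\cdot)+\bar cL(\bar x,\cdot)$ has no zeros in $\mathbb H$. So $|L(x,y)|\ne|L(\bar x,y)|$ for $y\in\mathbb H\setminus\{x\}$. Looking near the pole $y=x$ gives
$$|L(x,\bar y)|=|L(\bar x,y)|<|L(x,y)|\qquad(x\ne y\text{ in }\mathbb H). \tag{2}$$

Hence $R(x,y)=\prod_i(x-\zeta_i)/(y-\zeta_i)$ with $\operatorname{Im}\zeta_i\le0$. Differentiating at $x=y$ gives $\sum(y-\zeta_i)^{-1}=g(y)$. Taking imaginary parts gives $\sum|y-\zeta_i|^{-2}\le|g(y)|/\operatorname{Im}y$. Both estimates follow, the first by the inequality $|(1+u)e^{-u}-1|\le e^{3|u|^2}-1$.

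(iv) We use the following fact, a soft form of Hayman's coefficient bound for weakly univalent functions [Hay].

*Let $f$ be holomorphic in the unit disc, with a simple zero at $0$, and suppose it takes each real value at no more than one point. Then $|f''(0)|\le C|f'(0)|$.*

To prove it, take a sequence of such functions with $|f_k'(0)|=1$. After passing to a subsequence, their $1$-points are absent or converge. The $f_k$ then omit $0$ and $1$ in a fixed annulus centred at $0$. By Montel's theorem, a subsequence is either bounded on a circle in that annulus or tends uniformly to $\infty$ there. The second option contradicts the minimum principle for the zero-free function $f_k(w)/w$. So $f_k''(0)$ is bounded along a subsequence, which proves the fact.

Now fix $z\in\mathbb H$ and set
$$f(y)=\frac{Q(y)}{L(z,y)+L(\bar z,y)}=\frac{(y-z)Q(y)}{R(z,y)(1+\phi(y))},\qquad \phi(y)=\frac{L(\bar z,y)}{L(z,y)}.$$
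By (2), $|\phi|<1$, so $|\phi'(z)|\le1/\eta$. Also $\phi(z)=0$. Thus $f$ is holomorphic in $\mathbb H$, and its only zero is a simple one at $z$.

For real $c$, the function $L(z,\cdot)+L(\bar z,\cdot)-cQ$ has at most one zero in $\mathbb H$, by Lemma 4(2) with $k=m-2$. So the fact applies to $f$ in the disc $|y-z|<\eta$. Since $\partial_yR(z,z)=-g(z)$, it gives $|Q'/Q+g-\phi'|\le C/\eta$ at $z$.

For $P$, use $f(x)=P(x)/(L(x,z)+L(x,\bar z))$. The real rational function $L(\cdot,z)+L(\cdot,\bar z)-cP$ is orthogonal to $W$ and has numerator of degree $\le m+2$. By Lemma 4(1) it has at most one zero in $\mathbb H$. The same argument applies, now with $\partial_xR(z,z)=g(z)$.

(v) On polynomials of degree $<m$, let
$$M_zp=\int K(\cdot,t)\frac{p(t)}{z-t}dt=-D_zp+p(z)\widehat K(\cdot,z).$$
The determinantal variance formula gives $\operatorname{Var}=-\operatorname{Im}g/\eta-\operatorname{tr}(M_zM_{\bar z})$. Put $k=\widehat K(\bar z,z)$. Since $D_zD_{\bar z}$ is nilpotent,
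$$\operatorname{tr}(M_zM_{\bar z})=-2\operatorname{Re}\frac{g-k}{2i\eta}+|k|^2.$$
Hence $\operatorname{Var}=-\operatorname{Im}k/\eta-|k|^2\le1/(4\eta^2)$. ∎

## 3. Typical energies

We may assume $n$ is large, since otherwise $\mathcal E=I$ is allowed. Put $m=n-1$ and $h=1/n$.

### 3.1 The spaces

We use two known facts.

First, the matrix Fourier transform of a Pólya ensemble is the product of the Fourier (or Hankel) transforms of $\omega$ at the spectral parameters [KR, FKK]. That computation does not use positivity. Setting some parameters to zero shows that the corner $X_k$ of size $k\le n$ is the Pólya ensemble with the same weight. In particular, $W^{(k)}=\operatorname{span}(w_1,\dots,w_k)$ is positive.

Second, in the Hermitian case let $B$ be a multiset of $k\le n$ reals, identified with a diagonal matrix. Then $X_k+B$ is a polynomial ensemble whose space $W_B$ is spanned by the functions $\omega(\cdot-b)$, $b\in B$ [K, Thm II.3]. Repeated entries follow by continuity of divided differences, and contribute derivatives of $\omega$.

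We now fix positive spaces $W_j^-\subset W\subset W_j^+$ for $0\le j\le m$, with $\dim W=m$ and $W_0^-=W$.

* In (a) and (c), take $A=\operatorname{diag}(b_0,\dots,b_m)$, with $A=0$ in (a), and $B=\{b_1,\dots,b_m\}$. Put $W=W_B$, $W_j^+=W_{B\cup\{b_j\}}$, and $W_j^-=W_{B\setminus\{b_j\}}$ for $j\ge1$. Multiplicities are counted.
* In (b), put $W=W^{(m)}$, $W_j^+=W^{(n)}$, and $W_j^-=W^{(m-1)}$ for $j\ge1$.

In every case $W_0^+$ is the space of $Y$. From now on $P,Q,g,\widehat K,R$ refer to $W$, while $P_j$ refers to $W_j^-$ and $Q_j$ to $W_j^+$. Put
$$T=PQ,\qquad S_j=P_j/P,\qquad \tilde S_j=Q_j/Q,\qquad \Theta_j=P_jQ_j=TS_j\tilde S_j .$$
Here $S_0=1$, and all other $S_j,\tilde S_j$ lie in $\mathcal C$. Proposition 5(iv) and (1) give
$$\frac{P_j'}{P_j}-g,\quad \frac{Q_j'}{Q_j}+g,\quad \frac{T'}T,\quad\frac{\Theta_j'}{\Theta_j}\ =\ O(1/\eta). \tag{3}$$
By Proposition 5(ii) and (iv), $PQ_j=g_{W_j^+}-g=-\tilde S_j'/\tilde S_j+O(1/\eta)$. Therefore
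$$|\Theta_0|\le C/\eta,\qquad|\Theta_j|\le C/\eta^2\quad(j\ge1). \tag{4}$$

### 3.2 Maximal inequalities

For an interval $J$, let $z_J$ be its midpoint plus $i|J|$. The second estimate below is an elementary case of the growth theory of Bloch functions [Ma].

**Lemma 6.**

1. If $f\in\mathcal C$, the set of $E\in J$ with $\sup_{0<s\le|J|}|f(E+is)|>\lambda|f(z_J)|$ has measure at most $C|J|/\lambda$.
2. Let $F$ be holomorphic and zero-free in $\mathbb H$, with $|F'/F|\le C_0/\eta$. Let $\delta>0$ and $0<s_0\le\frac12$. Outside a subset of $I$ of measure at most $C(C_0,\delta)/\log(1/s_0)$,
$$|F(E+is)|\le\min(s,s_0)^{-\delta}|F(z_I)|\qquad(0<s\le1).$$

*Proof.* Map $\mathbb H$ to the disc, sending $z_J$ or $z_I$ to $0$. The vertical segments land in nontangential regions of fixed aperture. Part 1 is then Kolmogorov's weak-type inequality for the nontangential maximal function of a function with positive real part [G, Chs. I–III].

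For part 2, the function $\varphi=\log(F/F(z_I))$ satisfies $|\varphi'(w)|\le C/(1-|w|)$ in the disc. The Littlewood–Paley identity gives $\int|\varphi(re^{i\theta})|^2d\theta\le C\log\frac2{1-r}$. The $H^2$ maximal theorem, applied to $\varphi(r\,\cdot)$ with $r=1-cb$, yields
$$\int_I\sup_{b\le s\le1}|\varphi(E+is)|^2dE\le C\log(1/b)\qquad(b\le\tfrac12).$$
Apply Chebyshev's inequality with $b=s_0^{2^{k+1}}$ and threshold $\delta2^k\log(1/s_0)$, and sum over $k\ge0$. ∎

### 3.3 The good set

Fix a small $\delta>0$. We write $u\prec v$, or $u=O_\prec(v)$, if $|u|\le C_\delta n^{C\delta}v$, where the constant $C$ in the exponent does not depend on $\delta$. Constants may depend on $M$, and in (b) on $I$ and $\nu$.

Divide $I$ into $n$ *cells* of length $h$, and put
$$F_j(E)=\sup_{0<s\le1}\frac{|S_j\tilde S_j(E+is)|}{|S_j\tilde S_j(z_I)|},\qquad \vartheta_j(E)=\sup_{0<s\le h}\frac{|\tilde S_j(E+is)|}{|\tilde S_j(E+ih)|}.$$
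By Lemma 6(1) and (1), for each cell $J$,
$$|\{E\in I:F_j>\lambda\}|\le C\lambda^{-1/2},\qquad |\{E\in J:\vartheta_j>\lambda\}|\le Ch/\lambda. \tag{5}$$

Let $\mathcal G$ be the set of $E\in I$ satisfying the following conditions.

* **(G1)** $|g(E+is)|\le\delta n\log n$ for $s\ge h$.
* **(G2)** $|T(E+is)|\le n^\delta|T(z_I)|$ for $h\le s\le1$.
* **(G3)** $|Q(E+is)|\le n^\delta|Q(E+ih)|$ for $0<s\le h$.
* **(G4)** $F_j,\vartheta_j\le n^\delta$ for $j=0,1$.

Then $|I\setminus\mathcal G|\le C_\delta/\log n$. For (G1), (G2) and (G4), this follows from Lemma 6, (3) and (5). For (G3), write $Q=S/\sigma$ and apply Lemma 6(1) to $S$ on each cell. The factor $\sigma$ is handled by Markov's inequality, because $|\sigma(E+is)|\ge|\sigma(E)|$ and
$$\int_{\mathbb R}\log\frac{|\sigma(E+ih)|}{|\sigma(E)|}dE=\pi h\deg\sigma\le\pi .$$

Let $E\in\mathcal G$. By (G2) and (4),
$$\Theta_j(E+is)\prec F_j(E)\qquad(h\le s\le1). \tag{6}$$

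Next let $z=E+is$ with $s\ge h$, and let $d=O(h)$ with $\operatorname{Im}d\ge0$. By (G1) and (1), $|g'|\le C\delta n\log n/s$ on the segment $[z,z+d]$. Integrating (3) along it gives
$$\log\frac{P_j(z+d)}{P_j(z)}=dg(z)+O\Big(\frac hs(1+\delta\log n)\Big).$$
Hence
$$e^{|dg(z)|}\prec1,\qquad \frac{P_j(z+d)}{P_j(z)}-e^{dg(z)}\prec\frac hs. \tag{7}$$

If a polynomial $p$ has no zeros in $\mathbb H$, then
$$|p(u+iv)|\le|p(u+iv')|\qquad\text{for }|v|\le v'. \tag{8}$$
Combine (7), (8) and (G3). Whenever $\operatorname{Re}x=E+O(h)$ and $|\operatorname{Im}x|\le s+O(h)$, we obtain
$$P_j(x)Q_j(E+is)\prec\begin{cases}|\Theta_j(E+is)|,&s\ge h,\\ \vartheta_j(E)\,|\Theta_j(E+ih)|,&0<s\le h.\end{cases} \tag{9}$$
For $j=0,1$ and $s\le1$, the right side is $\prec1$, by (6) and (G4).

### 3.4 Reduction

Put $e_\gamma(d)=(e^{\gamma d}-1)/d$, with $e_\gamma(0)=\gamma$. We shall prove that
$$\widehat K(E+i\eta+d,\,E+i\eta)-e_{g(E+ih)}(d)\prec n^\kappa\qquad(0<\eta\le h,\ -Mh\le d\le Mh) \tag{10}$$
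for all $E\in\mathcal G$ outside a further set of measure $O(n^{-\delta})$.

This implies Theorem 1. By Proposition 5(ii) and (9), the transform $\widehat K_Y$ of the kernel of $Y$ differs from $\widehat K$ by $O_\prec(1)$ at these points. The difference $\gamma(E)-g(E+ih)=\Theta_0(E+ih)$ is both $O(n)$ and $O_\prec(1)$. Since $\partial_\gamma e_\gamma(d)=e^{\gamma d}$, we get
$$\widehat K_Y(E+i\eta+d,\,E+i\eta)-e_{\gamma(E)}(d)\prec n^\kappa. \tag{11}$$
Now apply $-\frac1\pi\operatorname{Im}$ and let $\eta\downarrow0$. For almost every $E$ and all real $d$, the first term tends to $K(E+d,E)$, by the Plemelj formula for a basis of $W_0^+$. The second term becomes the sine kernel of Theorem 1. Finally choose $\delta$ with $C\delta\le\varepsilon$.

## 4. The Hermitian class

### 4.1 An exact remainder formula

Let $\Omega p(x)=\int p(x+t)\omega(t)dt$ and $\Omega^*f(y)=\int f(y-t)\omega(t)dt$. Both commute with differentiation, and $\Omega$ is invertible on polynomials of degree $<n$.

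For distinct $b_j$, the kernel of $W_B$ is $\sum_j(\Omega^{-1}\ell_j)(x)\,\omega(t-b_j)$, where the $\ell_j$ are the Lagrange polynomials [K, Thm III.5]. Put $\chi_B(t)=\prod_{b\in B}(t-b)$. By partial fractions, and by continuity for repeated entries,
$$\widehat K=\Omega_x^{-1}\Omega_y^*\,\frac{1-\chi_B(x)/\chi_B(y)}{y-x},\qquad P=\Omega^{-1}\chi_B,\qquad Q=\Omega^*\frac1{\chi_B}.$$
The analogous formulas give $P_j$ and $Q_j$. Differentiation yields $\partial_{b_j}\widehat K=P_j(x)Q_j(y)$. Since $\widehat K$ is unchanged by a common translation of $x$, $y$ and $B$,
$$(\partial_x+\partial_y)\widehat K=-\sum_{j=1}^mP_j(x)Q_j(y),\qquad g'=-\sum_{j=1}^m\Theta_j. \tag{12}$$

Iterating Proposition 5(ii) along a chain of sub-multisets of $B$ shows that $\widehat K(z+d,z)\to0$ as $z\to\infty$ vertically. The same holds for $e_{g(z)}(d)$. Integrating (12) therefore gives the exact formula
$$\widehat K(z+d,z)=e_{g(z)}(d)+\int_z^{z+i\infty}\sum_{j=1}^m\Theta_j(w)\left[\frac{P_j(w+d)}{P_j(w)}-e^{dg(w)}\right]dw. \tag{13}$$

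Put $\Gamma=\sum_{j\ge1}|\Theta_j|$. Use (13) and (7) at $z=E+ih$, and then use (12) and (9) to descend to height $\eta$. For $E\in\mathcal G$, the left side of (10) is $O_\prec(\mathcal R(E))$, where
$$\mathcal R(E)=h\int_h^\infty\Gamma(E+is)\frac{ds}s+h\sum_{j=1}^m\vartheta_j(E)|\Theta_j(E+ih)| .$$

**Proof of (10) in case (a).** All indices $j\ge1$ give the same functions. By (6) and (G4), $\Gamma(E+is)\prec n$ for $h\le s\le1$, and $\vartheta_j\prec1$. By (4), $\Gamma(E+is)\le Cn/s^2$ for $s\ge1$. Hence $\mathcal R\prec1$. ∎

### 4.2 Shifted ensembles

Let $G=(z-X_m-B)^{-1}$ and $g_j=\mathbb EG_{jj}\in\mathcal C$, so that $g=\sum_j g_j$. We have
$$\Theta_j=\partial_{b_j}g=\mathbb E(G^2)_{jj}=-g_j'.$$
By (1), this gives $\Gamma\le|\operatorname{Im}g|/\eta$.

Put $\eta_1=n^{-1/4}=N^{-25}$. The next lemma uses the approximate subordination method of Pastur–Vasilchuk [PV] and Kargin [Ka].

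**Lemma 7.** In case (c), let $z=E+i\eta_1$ with $E\in I$. If $|g(z)|\le mN$ and $|\operatorname{Im}g(z)|\ge m/N$, then $|g_j(z)|\le CN^6$ for all $j$.

*Proof.* Write $X_m=U\Lambda U^*$, with $U$ Haar distributed and independent of the diagonal matrix $\Lambda$. Let $\langle\cdot\rangle$ denote the average over $U$. Put
$$t=\tfrac1m\operatorname{tr}G,\qquad v=\tfrac1m\operatorname{tr}GB,\qquad u=\tfrac1m\operatorname{tr}GX_m=zt-v-1,\qquad G_\Lambda(w)=\tfrac1m\operatorname{tr}(w-\Lambda)^{-1}.$$

*Typical $\Lambda$.* Apply Proposition 5(v) to $X_m+B$ and to $X_m$. By interlacing, $\mathbb EG_\Lambda(i)$ differs from $\frac1n\mathbb E\operatorname{tr}(i-X)^{-1}$ by $O(1/n)$. So, outside an event of probability $CN^2/(m\eta_1)^2$,
$$|\langle t\rangle|\le2N,\qquad-\operatorname{Im}\langle t\rangle\ge\frac1{2N},\qquad -\operatorname{Im}G_\Lambda(i)-|G_\Lambda(i)|^2\ge\frac1{2N}. \tag{14}$$
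The exceptional event contributes $O(1)$ to $g_j$, since $|G_{jj}|\le1/\eta_1$. Fix $\Lambda$ satisfying (14).

*Approximate subordination.* Haar invariance gives $\langle G[H,X_m]G\rangle=0$ for every matrix $H$. Take $H$ to be the $(j,k)$ matrix unit, read off the $(j,k)$ entry, and sum over $k$. Using $GX_m=G(z-B)-1$, we get
$$\big\langle(1+v)G_{jj}-t\,(GB)_{jj}\big\rangle=\langle t\rangle .$$
The same identity holds for $\tilde G=(z-\Lambda-U^*BU)^{-1}$, with $(B,v)$ replaced by $(\Lambda,u)$.

Expressed through $\tilde G$, the functions $t,v,u$ of $U$ have Hilbert–Schmidt Lipschitz constant at most $CN^2/(\eta_1^2\sqrt m)$. They are invariant under scalar phases. The Poincaré inequality on $SU(m)$, $\operatorname{Var}f\le C\operatorname{Lip}(f)^2/m$ [AGZ, §4.4], therefore bounds their standard deviations by $CN^2/(m\eta_1^2)$.

The matrices $G$, $GB$, $\tilde G$ and $\tilde G\Lambda=\tilde G(z-U^*BU)-1$ all have norm at most $CN/\eta_1$. Put
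$$\alpha=\frac{1+\langle v\rangle}{\langle t\rangle},\qquad\beta=\frac{1+\langle u\rangle}{\langle t\rangle}.$$
Since $N^4/(m\eta_1^3)\le CN^{-21}$, the two identities give
$$(\alpha-b_j)\langle G_{jj}\rangle=1+O(N^{-21}),\qquad(\beta-\Lambda_{kk})\langle\tilde G_{kk}\rangle=1+O(N^{-21}). \tag{15}$$
Also $\alpha+\beta=z+1/\langle t\rangle$. By (15) it suffices to prove $\operatorname{Im}\alpha\ge cN^{-6}$.

*Lower bound on $\operatorname{Im}\alpha$.* Some $j$ has $|\langle G_{jj}\rangle|\ge|\langle t\rangle|\ge1/(2N)$. Hence $|\alpha|\le CN$, and so $|\beta|\le CN$. By (14), $\operatorname{Im}(1/\langle t\rangle)\ge1/(8N^3)$. We are therefore done unless $\operatorname{Im}\beta\ge1/(16N^3)$.

In that case (15) gives $\langle t\rangle=G_\Lambda(\beta)+O(N^{-18})$. It follows that
$$\operatorname{Im}\alpha\ge\psi(\beta)-CN^{-16},\qquad\psi(w)=\operatorname{Im}\big(1/G_\Lambda(w)-w\big).$$
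The function $\psi$ is harmonic in $\mathbb H$, and nonnegative by Cauchy–Schwarz. By (14), $\psi(i)\ge1/(2N)$. Harnack's inequality gives $\psi(\beta)\ge\psi(i)\operatorname{Im}\beta/|\beta+i|^2\ge cN^{-6}$. ∎

**Proof of (10) in case (c).** Let $\mathcal G^+$ be the union of the cells that meet $\mathcal G$. By (1) and (3), conditions (G1) and (G2) hold on $\mathcal G^+$ up to constant factors. So (6) holds there too. We claim that
$$\int_{\mathcal G^+}\Gamma(E+is)\,dE\prec\frac n{Ns}\qquad(h\le s\le\eta_1). \tag{16}$$
Let $\mathcal G_1$ be the part of $\mathcal G^+$ where $|\operatorname{Im}g(E+i\eta_1)|\ge m/N$, and let $\mathcal G_2$ be the rest.

On $\mathcal G_1$, Lemma 7 and the monotonicity of $s|\operatorname{Im}g_j(E+is)|$ give
$$|\Theta_j(E+is)|\le\frac{|\operatorname{Im}g_j(E+is)|}s\le \frac{CN^{-19}}{s^2}.$$
Together with (5) and (6), this yields
$$\int_{\mathcal G_1}|\Theta_j(E+is)|\,dE\prec\int_0^{CN^{-19}/s^2}\lambda^{-1/2}d\lambda\le \frac{C}{N^{9}s}.$$

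Now let $J$ be an interval of length $\eta_1$ containing a point $E'\in\mathcal G_2$. The Poisson formula and Harnack's inequality give
$$\int_J|\operatorname{Im}g(E+is)|\,dE\le C\eta_1|\operatorname{Im}g(E'+i\eta_1)|\le C\eta_1n/N .$$
Cover $\mathcal G_2$ by $O(1/\eta_1)$ such intervals and use $\Gamma\le|\operatorname{Im}g|/s$. This proves (16). For $s\ge\eta_1$ we use instead $\int\Gamma(E+is)\,dE\le\pi n/s$.

Discard the set where some $\vartheta_j>n^2$. It has measure $O(1/n)$ by (5). On each cell $J$, the function $|\Theta_j(E+ih)|$ varies by a bounded factor, and $\int_J\min(\vartheta_j,n^2)\le Ch\log n$. Hence the integral of $\mathcal R$ over the rest of $\mathcal G^+$ is $O_\prec(n/N)$. By Markov's inequality, $\mathcal R\prec n/N=n^{99/100}$ outside a set of measure $O(n^{-\delta})$. ∎

Since $|g'|\le\Gamma$, integrating (16) over $s$ also shows that, for $E\in\mathcal G$ outside a set of measure $O(n^{-\delta})$,
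$$g(E+ih)-g(E+i\eta_1)\prec n/N. \tag{17}$$

## 5. The chiral classes

Let $P^{(k)},Q^{(k)}$ belong to $W^{(k)}$, with $P^{(0)}=1$. We have $\mathcal Dt^k=k(k+\nu)t^{k-1}$ and $\mathcal D_t(y-t)^{-1}=\mathcal D_y^\dagger(y-t)^{-1}$. Integration by parts then gives, for $1\le k\le m$,
$$\mathcal DP^{(k)}=k(k+\nu)P^{(k-1)},\qquad\mathcal D^\dagger Q^{(k)}=k(k+\nu)Q^{(k+1)}.$$
Since $\widehat K=\sum_{k<m}P^{(k)}(x)Q^{(k+1)}(y)$, telescoping yields
$$(\mathcal D_x-\mathcal D_y^\dagger)\widehat K=-m(m+\nu)P_1(x)Q_1(y). \tag{18}$$
In the variables $\sqrt x,\sqrt y$ this is a wave equation. We integrate it over a characteristic square.

**Proof of (10) in case (b).** Let $E\in\mathcal G$, $z=E+i\eta$ with $0<\eta\le h$, and $\tau=n^{-2/3}$. For $(s,t)\in[0,\tau]^2$, using principal branches, put
$$\xi=\sqrt{z+d}+i(s-t),\qquad\zeta=\sqrt z+i(s+t),\qquad x=\xi^2,\qquad y=\zeta^2,$$
$$k(s,t)=\xi^{\nu+1/2}\zeta^{1/2-\nu}\widehat K(x,y).$$
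Then $\partial_s\partial_t=\partial_\xi^2-\partial_\zeta^2$, and (18) becomes
$$\partial_s\partial_tk=(\nu^2-\tfrac14)(\xi^{-2}-\zeta^{-2})\,k-4m(m+\nu)\,\xi^{\nu+1/2}\zeta^{1/2-\nu}P_1(x)Q_1(y).$$

*The source term.* Put $v=\operatorname{Im}y\asymp\eta+s+t$. Expanding the squares gives
$$\operatorname{Re}y=E+O(v^2),\qquad\operatorname{Re}x=E+O(h),\qquad|\operatorname{Im}x|\le v+O(h).$$
On the segment from $E+iv$ to $y$, we have $|Q_1'/Q_1|\le|g|+C/v$ by (3). This is $O(n/v)$ if $v\le h$, and $O(n\log n)$ if $v\ge h$. The segment has length $O(v^2)$, so $|Q_1(y)|\le C|Q_1(E+iv)|$. Now (9) gives
$$|\partial_s\partial_tk|\le C|k|+O_\prec(n^2). \tag{19}$$

*The far sides.* If $s=\tau$ or $t=\tau$, then $v\asymp\tau$ and $|g(y)|\le C\delta n\log n$. By (8) and Proposition 5(iii), $R(x',y)\prec1$ whenever $\operatorname{Re}x'=E+O(h)$ and $|\operatorname{Im}x'|\le v+O(h)$. Recall that $\widehat K=(R-1)/(x-y)$. Using the maximum principle in the disc $|x'-y|\le h$, we get
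$$\widehat K(x,y)\prec1/\max(|x-y|,h).$$
Thus $k\prec n$ on the side $s=\tau$. On the side $t=\tau$ we have $|x-y|\asymp\tau$, so $k\prec1/\tau$ there.

*Integration.* We have
$$k(s,t)=k(\tau,t)+k(s,\tau)-k(\tau,\tau)+\int_s^\tau\!\!\int_t^\tau\partial_s\partial_tk .$$
Take the maximum over the square and use (19) with $C\tau^2\le\frac12$. This gives $\max|k|\prec n$. The identity at $(0,0)$ then gives
$$k(0,0)=k(\tau,0)+O_\prec(\tau^{-1}+\tau^2n^2)=k(\tau,0)+O_\prec(n^{2/3}).$$

At $(\tau,0)$ we have $x-y=d+O(h\tau)$ and $y=y_*+O(h)$, where $y_*=E+2i\sqrt E\,\tau$. Proposition 5(iii) and (1) give
$$\widehat K(x,y)=e_{g(y)}(x-y)+O_\prec(1/\tau)=e_{g(y_*)}(d)+O_\prec(1/\tau+n\tau).$$
The prefactors in $k(0,0)$ and $k(\tau,0)$ have ratio $1+O(\tau)$. Hence
$$\widehat K(z+d,z)=e_{g(y_*)}(d)+O_\prec(n^{2/3}).$$
Taking $d=0$ and $\eta=h$ shows that
$$g(E+ih)-g(y_*)\prec n^{2/3}. \tag{20}$$
The last two estimates imply (10). This completes the proof of Theorem 1. ∎

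## 6. Proof of Corollary 2

Apply Theorem 1 with $M=2r$ and $\kappa+\varepsilon<1$, and let $\mathcal E_n$ be the exceptional set constructed above. Suppose that, along a subsequence, the distance exceeds some $\theta>0$ on a set of measure at least $\theta$.

By Lemma 6(1), Fubini's theorem and Markov's inequality, we can choose $E_n\notin\mathcal E_n$ in that set such that $\gamma(E_n)=O(n)$ and
$$J_n=\{u\in[-r,r]:E_n+u/n\in I\setminus\mathcal E_n\}\quad\text{satisfies}\quad|J_n|\to2r.$$
Pass to a subsequence with $\gamma(E_n)/n\to a-i\pi\varrho$.

Let $g_Y(z)=\widehat K_Y(z,z)$. The functions $w\mapsto g_Y(E_n+w/n)/n$ are locally bounded in $\mathbb H$, by (1). By (11) with $d=0$, they converge to $a-i\pi\varrho$ on the segment $(0,i]$. By Vitali's theorem they converge to this constant locally uniformly. This has two consequences.

First, by Stieltjes inversion, the expected number of rescaled points in $[-r,r]$ tends to $2r\varrho$. Second, by Theorem 1, uniformly for $u,v\in J_n$,
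$$\frac1nK\Big(E_n+\frac un,E_n+\frac vn\Big)=e^{a(u-v)}\frac{\sin\pi\varrho(u-v)}{\pi(u-v)}+o(1).$$
So the expected number of points in $[-r,r]\setminus J_n$ tends to $0$. The same is true for the sine process.

On $J_n$, the $k$-point correlation functions $\rho_k$ and $\rho_k^{\rm sine}$ of the two processes differ by $o(1)$ uniformly. By Hadamard's inequality both are bounded by $C^kk^{k/2}$. Inclusion–exclusion for the Janossy densities bounds the total variation distance on $J_n$ by
$$\sum_{k\ge1}\frac{2^k}{k!}\|\rho_k-\rho_k^{\rm sine}\|_{L^1(J_n^k)},$$
which tends to $0$ by dominated convergence. This contradicts the choice of $E_n$. The same bound shows that the restricted sine process is continuous in its intensity, in total variation.

**Part 1.** Fix a small $s_0$. By (3), (4) and Lemma 6(2), outside a set of measure $C/\log(1/s_0)$ we have $|\Theta_1(E+is)|\le Cs^{-1/2}$ for all $s\le s_0$. Take such an $E\in\mathcal G$.

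In (a), $g'=-m\Theta_1$. So $g/n$ changes by $O(\sqrt{s_0})$ between $E+ih$ and $E+is_0$.

In (b), restrict (18) to the diagonal. With $Z(z)=(\partial_x-\partial_y)\widehat K(z,z)$, this gives
$$(zZ+\nu g)'=-m(m+\nu)\Theta_1.$$
By Proposition 5(iii) and (1), $Z=\partial_x^2R(z,z)-g'=g^2+O(|g|/\eta)$. So $zg^2/n^2$ changes by $O(\sqrt{s_0})+o(1)$ between $y_*$ and $E+is_0$. Estimate (20) links $y_*$ to $E+ih$. To pass from squares to imaginary parts, use $|\operatorname{Im}p-\operatorname{Im}p'|^2\le|p^2-p'^2|$, which holds for $p,p'$ in the closed lower half-plane.

In both cases, let $n\to\infty$ and then $s_0\to0$. The Cauchy transform of $\mu$ has finite boundary values almost everywhere, with imaginary part $-\pi\,d\mu_{\rm ac}/dx$. The claim follows.

**Part 2.** The convergence already proved is uniform over deterministic $A$ with $\|A\|\le N$, because the sequence was arbitrary. Condition on $A_n$. By (17) and (4), the conditional intensity may be computed at height $\eta_1$, with an error that tends to $0$ in measure.

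The sum $Y_n$ is a polynomial ensemble [K, Thm II.4]. By Proposition 5(v), the conditional intensity at height $\eta_1$ therefore has variance $O((n\eta_1)^{-2})$. Its mean is the stated intensity, which is bounded in measure because its integral is $1$. Continuity of the sine process in its intensity and convexity of total variation finish the proof. ∎
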